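\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Integrable Mappings Between Two Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating functions that count planar maps and hypermaps by geodesic distance obey integrable recurrences. A bound on the radius of the map turns these into finite boundary value problems, which have previously been solved for two recurrences of second order. We solve them for arbitrary bounded face degrees, under an explicit genericity condition on the weights. A Pell identity in two variables shows that the second wall is a torsion condition on a spectral curve, and this leads to closed forms in Riemann theta functions. Soliton formulas for one wall appear as a degeneration. We deduce that the algebraic degree of the generating functions grows polynomially with the radius, and find the exact exponent for ordinary maps with generic weights. For the two recurrences of second order we compute the degree exactly, by identifying the Riemann surface of the solution with a modular curve.
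\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrable systems on a lattice have two classical families of exact solutions. Solitons are built from exponentials and belong to nodal curves, while finite-gap solutions are built from theta functions and belong to smooth curves. Usually one picks a curve and asks what solution it produces. Combinatorics reverses the question. A counting problem dictates the boundary conditions, and one has to find the curve that they select.

Geodesic distance in random planar maps is a good example. Bijections with labeled trees lead to nonlinear recurrences in the distance, and the positivity of distances places a wall at one end of the lattice. Brown and Ercolani \cite{BE} treated the two simplest recurrences, those for quadrangulations and for Eulerian triangulations, as integrable mappings of the plane. By a separate argument in each case they parametrized the generic orbit by elliptic functions, and obtained the product formulas for the generating functions by degenerating to a separatrix. They closed by pointing to the problem with a second wall, where the smooth curves themselves count something. The second wall bounds the radius of the map.

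The one-wall problem has since been solved for hypermaps with arbitrary bounded face degrees by Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO}. To our knowledge, the two-wall problem for maps has remained where Bouttier, Di~Francesco and Guitter left it \cite{BDG03a}, with elliptic solutions of the same two recurrences. In this paper we solve it for hypermaps with arbitrary bounded face degrees.

Suppose that the faces of the two colors have maximal degrees $p$ and $q$, and that the radius is less than $M$. We show that the selected curve is smooth of genus $h=(p-1)(q-1)-1$, and that the difference of its two points at infinity has order exactly $M+h+1$ (Theorem \ref{thm:pell}). We then single out this curve by $h+1$ equations, and express the generating functions through its theta function (Theorem \ref{thm:main}). Their algebraic degree turns out to be $O(M^{2h})$, and the exponent is sharp for ordinary maps (Theorem \ref{thm:degree}). For the two mappings of \cite{BE} we find the degree exactly (Theorem \ref{thm:modular}).

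\subsection{Outline}
Section \ref{sec:background} sets up the systems, and Section \ref{sec:comb} explains what they count and reviews earlier work. The spectral curve is constructed in Section \ref{sec:curve}. Section \ref{sec:theta} contains the parametrization and its degeneration to one wall. Algebraic degrees are the subject of Section \ref{sec:degree}, and Section \ref{sec:conclusions} lists some questions left open.

\section{Background}\label{sec:background}

The mappings of \cite{BE} are the cases $c=0$ and $c=1$ of
\begin{equation}\label{eq:BE}
x_n=1+gx_n(x_{n+1}+cx_n+x_{n-1}).
\end{equation}
The main theorems there give the power series solution with $x_{-1}=0$ as
\begin{equation}\label{eq:product}
x_n=x_*\frac{(1-\chi^{n+1})(1-\chi^{n+5-c})}{(1-\chi^{n+2})(1-\chi^{n+4-c})},
\end{equation}
where $x_*$ is the hyperbolic fixed point and $\chi$ is its stable multiplier. The two-wall problem asks instead for the power series solution with
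\begin{equation}\label{eq:walls}
x_{-1}=x_{L+1}=0.
\end{equation}

\subsection{The general system}
Fix integers $p,q\ge2$, not both equal to $2$, and complex polynomials
\[
F(x)=\sum_{k=2}^q f_kx^{k-1},\qquad G(y)=\sum_{k=2}^p g_ky^{k-1},\qquad f_qg_p\ne0 .
\]
Let $M\ge2$, and put
\[
d=(p-1)(q-1),\qquad h=d-1,\qquad N=M+d .
\]
The unknowns are two $M\times M$ matrices $P,Q$, indexed by $0,\dots,M-1$, with
\[
Q_{i,i+1}=1,\quad Q_{ij}=0\ \ (j>i+1),\qquad P_{i,i-1}=R_i,\quad P_{ij}=0\ \ (j<i-1).
\]
They depend on a parameter $t$ through the equations
\begin{subequations}\label{eq:system}
\begin{align}
P_{ij}&=F(Q)_{ij} && (j\ge i),\\
Q_{ij}&=G(P)_{ij} && (j\le i),\\
R_i&=t+R_i\,G(P)_{i-1,i} && (1\le i\le M-1).\label{eq:R}
\end{align}
\end{subequations}
Throughout the paper we assume that
\begin{equation}\tag{T}
\text{the polynomial $x-G(F(x))$ has simple roots.}
\end{equation}
This holds for generic weights, and whenever $F$ and $G$ are monomials. Call the roots $a_0=0,a_1,\dots,a_h$, and set
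\[
b_k=F(a_k),\qquad J_k=1-F'(a_k)G'(b_k)\ne0 .
\]
Since $a_k=G(b_k)$, the $b_k$ are distinct, and $a_jb_j\neq0$ for $j\ge1$. Note that $J_0=1-f_2g_2$.

Write $e_0$ and $e_*$ for the first and last basis vectors of $\CC^M$, and $S$ for the matrix with $S_{i,i+1}=1$ and all other entries zero.

\begin{lemma}\label{lem:comm}
The system \eqref{eq:system} has a unique solution that is holomorphic near $t=0$ and has $Q=S$, $P=F(S)$ at $t=0$. It satisfies
\begin{equation}\label{eq:comm}
QP-PQ=t\,(e_0e_0^T-e_*e_*^T).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\dot P,\dot Q)$ solve the linearization at $(F(S),S)$, with $t$ held at $0$. Number the diagonals by $k=j-i$. Equation \eqref{eq:R} gives $J_0\dot R_i=0$. For $k\le0$, the $k$th diagonal of $\dot Q$ is $g_2$ times that of $\dot P$, plus terms from lower diagonals of $\dot P$. For $k\ge0$, the $k$th diagonal of $\dot P$ is $f_2$ times that of $\dot Q$, plus terms from lower diagonals of $\dot Q$. So the negative diagonals vanish, then the main diagonals because $J_0\ne0$, and then the rest. The implicit function theorem gives the first claim.

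The matrix $D=Q-G(P)$ is strictly upper triangular, so $[Q,P]=[D,P]$ is upper triangular. Likewise $[Q,P]=[Q,P-F(Q)]$ is lower triangular. Its $i$th diagonal entry is $D_{i,i+1}R_{i+1}-R_iD_{i-1,i}$, where the first term is absent for $i=M-1$ and the second for $i=0$. Each term that is present equals $t$ by \eqref{eq:R}.
\end{proof}

The second half of this proof follows \cite[Section 2]{BEGO}, where $M=\infty$ and the commutator has rank one.

\subsection{The $c=1$ and $c=0$ systems}
If $F=x$ and $G=y^3$, then $P$ is tridiagonal with zero main diagonal, and $G(P)_{i-1,i}=R_{i-1}+R_i+R_{i+1}$, with $R_0=R_M=0$. If $F=x^2$ and $G=y^2$, the nonzero entries of $P$ are the $R_i$ and $P_{i,i+2}=1$, and $G(P)_{i-1,i}=R_{i-1}+R_{i+1}$. Under the substitution
\[
g=t,\qquad x_n=R_{n+1}/t,\qquad L=M-2,
\]
these two cases become \eqref{eq:BE} and \eqref{eq:walls}, with $c=1$ and $c=0$ respectively. They have $h=3-c$ and $N=L+6-c$.

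\section{Combinatorial applications}\label{sec:comb}

\subsection{Hypermaps of bounded radius}
A \emph{hypermap} is a planar map whose faces are colored black and white, so that each edge has both colors beside it. Ordinary maps are the case in which all black faces have degree $2$, that is, $F(x)=x$. Orient each edge with its black face on the right, and choose an origin vertex. The \emph{distance} of a vertex is the length of a shortest oriented path to it from the origin, and the \emph{radius} is the largest distance. We give weight $f_k$ to each black face of degree $k$, weight $g_k$ to each white face of degree $k$, and weight $t$ to each vertex other than the origin.

Label every vertex by its distance plus a common shift $\ell\ge0$. The bijection of \cite{BDG04} codes such labeled hypermaps by trees called \emph{mobiles}, and decomposing mobiles at the root gives \eqref{eq:system} with $M=\infty$; see \cite[Section 2]{BEGO} for this matrix form. The series $R_n-t$ counts labeled hypermaps with a marked edge from label $n-1$ to label $n$.

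In that decomposition, the indices summed over in a power of $Q$ or $P$ are the labels read around a black or a white face. Truncating the matrices to size $M$ therefore keeps exactly the hypermaps whose labels are all less than $M$. The truncated system has only one solution in formal power series in $t$ and the weights. This is the solution of Lemma \ref{lem:comm}, which is holomorphic in the weights wherever $f_2g_2\ne1$.

Thus $R_1-t$ counts hypermaps of radius less than $M$ with a marked edge from the origin to another vertex. If $M$ is shown as a superscript, then for $n\geq2$ the difference $R_n^{(M)}-R_{n-1}^{(M-1)}$ counts those with a marked edge from distance $n-1$ to distance $n$. The two-wall solution therefore encodes the joint law of the radius and the distance to a marked edge.

\subsection{Context}
The product formulas \eqref{eq:product}, and multi-soliton formulas for higher degrees, originate in \cite{BDG03}. Bousquet-M\'elou \cite{Bou06} used and extended the former to obtain limit laws for embedded trees. Bouttier and Guitter \cite{BG12} proved the one-wall formula for ordinary maps by continued fractions, and \cite{BEGO} proved it for hypermaps using a nodal spectral curve. For two walls, \cite{BDG03a} solved \eqref{eq:BE} by an ansatz in Jacobi theta functions. The integers $L+5$ and $L+6$ appear there, as does the modular invariance of the solution. Drmota \cite{Drm} applied that solution to the support of the integrated superBrownian excursion.

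Several of our tools are classical. The spectral curve has the shape familiar from the two-matrix model \cite{Eyn}. Recovering difference operators from theta functions goes back to Krichever \cite{Kri}, and the behavior of periods near a nodal curve to Fay \cite{Fay}. For hyperelliptic curves, the link between Pell equations and torsion goes back to Abel; see \cite{BoGe}. What we add is the identity that produces the curve and its torsion from the finite system, together with the determination of which torsion curve occurs.

\section{The Spectral Curve}\label{sec:curve}

\subsection{The Generic Curve}
Put
\[
\xi=x-G(y),\qquad \eta=y-F(x).
\]
Let $\mathcal V$ be the $d$-dimensional space of polynomials $\Lambda(x,y)$ of degree at most $q-2$ in $x$ and at most $p-2$ in $y$. We consider the curves
\begin{equation}\label{eq:curve}
E(x,y):=\xi\eta-\Lambda(x,y)=0,\qquad \Lambda\in\mathcal V .
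\end{equation}

In the variables $s=1/x$ and $Y=y/x^{q-1}$, the expression $s^{p(q-1)}E$ is a polynomial of the form $-g_pY^{p-1}(Y-f_q)+O(s)$. The simple root $Y=f_q$ gives a smooth point at infinity $\infty_+$, with local coordinate $1/x$. There $y$ has a pole of order $q-1$, while $\xi$ and $E_y$ have poles of order $d$. Exchanging the roles of $x$ and $y$ gives a point $\infty_-$, with local coordinate $1/y$, where $x$ has a pole of order $p-1$.

The polynomial $E$ has degree $p$ in $y$, with constant leading coefficient, and these two points account for all $p$ sheets over $x=\infty$. Adding them therefore gives a compact curve $\Sigma$. When $\Sigma$ is smooth, the differential $dx/E_y=-dy/E_x$ has divisor
\begin{equation}\label{eq:canonical}
(h-1)(\infty_++\infty_-).
\end{equation}

For $\Lambda=0$ the curve is the union of two spheres: $\Sigma_+=\{\eta=0\}$ with coordinate $x$, and $\Sigma_-=\{\xi=0\}$ with coordinate $y$. By (T) they cross transversally at the $d$ points $(a_k,b_k)$. For small $\Lambda$, the Morse lemma with parameters gives coordinates $\xi_k,\eta_k$ near $(a_k,b_k)$, equal to $\xi,\eta$ when $\Lambda=0$, in which
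\begin{equation}\label{eq:morse}
E=\xi_k\eta_k-\eps_k,\qquad \eps_k=\Lambda(a_k,b_k)+O(\|\Lambda\|^2).
\end{equation}

On $\Sigma_+$ the monomials of $\mathcal V$ become polynomials in $x$ of degrees $0,1,\dots,h$. So $\Lambda$ is determined by its values at the crossings, and $\eps=(\eps_0,\dots,\eps_h)$ is a system of local coordinates on $\mathcal V$. If $\eps$ is small and no $\eps_k$ vanishes, then $\Sigma$ consists of two spheres joined by $d$ necks, and is smooth and connected of genus $h$.

Finally, let $\tau$ be the coefficient of $x^{q-2}y^{p-2}$ in $-\Lambda/(f_qg_p)$. Summing the residues of $\Lambda\,dx/\xi$ on $\Sigma_+$ gives
\begin{equation}\label{eq:tau}
\tau=\sum_{k=0}^h\frac{\Lambda(a_k,b_k)}{J_k}=\sum_{k=0}^h\frac{\eps_k}{J_k}+O(\|\eps\|^2).
\end{equation}

\subsection{The Second Wall as a Torsion Condition}
In what follows, a divided difference such as $\frac{F(x)-F(Q)}{x-Q}$ is a polynomial in $x$ and $Q$.

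\begin{theorem}\label{thm:pell}
Let $(P,Q)$ be the solution of Lemma \ref{lem:comm}, and define the curve \eqref{eq:curve} by
\begin{equation}\label{eq:Lambda}
\Lambda=t-t\,e_0^T\,\frac{F(x)-F(Q)}{x-Q}\,\frac{G(y)-G(P)}{y-P}\,e_0 .
\end{equation}
Then $\Lambda\in\mathcal V$ and $\tau=t$. For small $t\ne0$ there are polynomials $u,v,W$ in $x,y$ such that
\begin{equation}\label{eq:pell}
uv-EW=t^2R_1R_2\cdots R_{M-1}.
\end{equation}
Moreover $\Sigma$ is smooth, the divisor of $u$ on it is $N(\infty_--\infty_+)$, and the class of $\infty_+-\infty_-$ has order exactly $N$.
\end{theorem}

\begin{proof}
The first assertion is read off from \eqref{eq:Lambda}. Put $\varrho=R_1\cdots R_{M-1}$, which is nonzero for $t\neq0$ by \eqref{eq:R}, and
\[
A(y)=\frac{G(y)-G(P)}{y-P}e_0,\qquad B(x)=\frac{F(x)-F(Q)}{x-Q}e_* .
\]
The first columns of $Q$ and $G(P)$ agree, as do the last columns of $P$ and $F(Q)$. Hence
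\begin{equation}\label{eq:AB}
(y-P)A=(G(y)-Q)e_0,\qquad (x-Q)B=(F(x)-P)e_* .
\end{equation}
Define vectors of polynomials $\psi,\phi$, and polynomials $u,v$, by
\begin{align}
\psi_0&=\xi, & (x-Q)\psi&=tA+ue_*,\label{eq:psi}\\
\phi_{M-1}&=\eta, & (y-P)\phi&=tB+(v/\varrho)e_0.\label{eq:phi}
\end{align}
The rows of \eqref{eq:psi}, read downward, determine $\psi_1,\dots,\psi_{M-1}$ and $\psi_M:=u$ through
\begin{equation}\label{eq:psirec}
\psi_{n+1}=x\psi_n-\sum_{j\le n}Q_{nj}\psi_j-tA_n(y).
\end{equation}
The rows of \eqref{eq:phi}, read upward, determine $\phi$ and $v$. They show that $R_{n+1}\cdots R_{M-1}\phi_n$ and $v$ are polynomial in $t$ and the entries of $P,Q$. So $u$ and $v$ are holomorphic at $t=0$, where the recursions give
\begin{equation}\label{eq:uv0}
u=x^M\xi,\qquad v=y^M\eta .
\end{equation}

Let $r=(y-P)\psi-te_0-uB$. By \eqref{eq:comm}, \eqref{eq:AB} and \eqref{eq:psi},
\begin{align*}
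(x-Q)r&=(y-P)(tA+ue_*)+t\xi e_0-t\psi_{M-1}e_*\\
&\qquad-t(x-Q)e_0-u(F(x)-P)e_*\\
&=(u\eta-t\psi_{M-1})e_* .
\end{align*}
There is a unique vector of polynomials $\pi(x)$ with $\pi_0=1$ for which $(x-Q)\pi$ is a multiple $\pi_Me_*$ of $e_*$. It follows that $r=r_0\pi$ and $u\eta-t\psi_{M-1}=r_0\pi_M$.

The first rows of $P$ and $F(Q)$ agree, so
\[
e_0^TP\psi=F(x)\xi-e_0^T\frac{F(x)-F(Q)}{x-Q}(tA+ue_*)=F(x)\xi-(t-\Lambda)-uB_0 .
\]
Therefore $r_0=\xi\eta-\Lambda=E$, and we have shown that
\begin{equation}\label{eq:second}
(y-P)\psi=te_0+uB+E\pi,\qquad t\psi_{M-1}-u\eta=-E\pi_M .
\end{equation}

By \eqref{eq:phi} and \eqref{eq:second}, the vector $t\psi-u\phi$ has last entry $-E\pi_M$, and
\[
(y-P)(t\psi-u\phi)=tE\pi+(t^2-uv/\varrho)e_0 .
\]
Let $\sigma(y)$ be the vector of polynomials with $\sigma_0=1$ for which $\sigma^T(y-P)$ is a multiple $\sigma_Me_*^T$ of $e_*^T$. Multiplying the last equation by $\sigma^T$ yields \eqref{eq:pell}, with
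\[
W=\varrho\,(\pi_M\sigma_M+t\,\sigma^T\pi).
\]

Since $\Lambda=O(t)$, a singular point of $\Sigma$ could only lie near a crossing $(a_k,b_k)$. At $t=0$ both matrices are strictly upper triangular, so \eqref{eq:Lambda} and \eqref{eq:morse} give $\eps_0=J_0t+O(t^2)\ne0$. This settles $k=0$.

For $j\ge1$, by \eqref{eq:uv0} the Jacobian of $(u,v)$ at $(a_j,b_j)$ tends to $(a_jb_j)^MJ_j\ne0$. So for small $t$ the functions $u,v$ are coordinates on a fixed neighborhood of that point. As $t^2\varrho\neq0$, the function $uv-t^2\varrho=EW$ has nonzero differential at each of its zeros there. Hence $dE\ne0$ where $E=0$, and $\Sigma$ is smooth.

By \eqref{eq:pell}, $u$ has no zeros on the affine curve. At $\infty_+$ the entries of $A$ have poles of order at most $(p-2)(q-1)<d$, so \eqref{eq:psirec} gives
\begin{equation}\label{eq:plus}
\psi_n\sim x^n\xi\quad\text{at }\infty_+\qquad(0\le n\le M).
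\end{equation}
Thus $u$ has a pole of order $N$ at $\infty_+$, and so a zero of order $N$ at $\infty_-$.

For $1\leq j\leq h$, let $\alpha_j$ be the cycle on $\Sigma$ close to a small fixed positively oriented circle about $a_j$ in $\Sigma_+$. By \eqref{eq:uv0} and continuity of winding numbers,
\begin{equation}\label{eq:winding}
\oint_{\alpha_j}d\log u=2\pi i .
\end{equation}
So $u$ is not a proper power of a meromorphic function, and the order is exactly $N$.
\end{proof}

We record one consequence for later use. At $\infty_-$ the entries of $B$ have poles of order less than $d$, so $uB=O(y^{-M-1})$. On $\Sigma$, equation \eqref{eq:second} reads $\psi=(y-P)^{-1}(te_0+uB)$. Expanding in $1/y$ gives
\begin{equation}\label{eq:minus}
\psi_n\sim tR_1\cdots R_n\,y^{-n-1}\quad\text{at }\infty_-\qquad(0\le n\le M-1).
\end{equation}

\section{Theta Function Parametrization}\label{sec:theta}

\subsection{The Two-Wall Orbit}
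Consider any curve \eqref{eq:curve} with $\eps$ small and all $\eps_k\ne0$. Let $\gamma_k$ be a path from $\infty_-$ to $\infty_+$ through the $k$th neck only, and put $\beta_j=\gamma_0-\gamma_j$. After multiples of the $\alpha_k$ are added to the $\beta_j$, which changes nothing below, the $\alpha_j,\beta_j$ form a canonical homology basis.

Let $\omega_1,\dots,\omega_h$ be the holomorphic differentials with $\oint_{\alpha_k}\omega_j=2\pi i\,\delta_{jk}$. Let $\omega_0$ be the differential with zero $\alpha$-periods whose only poles are simple ones at $\infty_\pm$, with residues $\mp1$. Normalize $\Phi=\exp\int\omega_0$ by $\Phi\sim x$ at $\infty_+$. For $1\le j,k\le h$ define
\begin{equation}\label{eq:periods}
X_j=\exp\int_{\gamma_0}\omega_j,\qquad K_{jk}=\exp\oint_{\beta_k}\omega_j,\qquad C=\lim_{\infty_-}\,y\Phi,
\end{equation}
where $\Phi$ is continued to $\infty_-$ along $\gamma_0$. Define $Z_j$ by
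\begin{equation}\label{eq:Z}
Z_j^2=X_j^{h-1}\prod_{k\ne j}K_{jk}^{-1},\qquad Z_j\to-J_0/J_j\ \text{ as }\eps\to0 .
\end{equation}
Proposition \ref{prop:periods} will show that this choice of root is possible, and that all these quantities are convergent power series in $\eps$. None of them depends on $M$.

We write the Riemann theta function, with a shifted argument, in the multiplicative form
\begin{equation}\label{eq:theta}
\vartheta(w)=\sum_{m\in\ZZ^h}\ \prod_{j}(-w_j)^{m_j}K_{jj}^{m_j(m_j-1)/2}\prod_{j<k}K_{jk}^{m_jm_k},\qquad w\in(\CC^*)^h .
\end{equation}
Products and powers in $(\CC^*)^h$ are taken componentwise.

\begin{theorem}\label{thm:main}
Assume \textup{(T)} and let $M\ge2$. For small $t\ne0$ the equations
\begin{equation}\label{eq:select}
\tau=t,\qquad X_j^{N}=\prod_{k=1}^hK_{jk}\quad(1\le j\le h)
\end{equation}
have exactly one solution $\eps(t)$ near $0$ with all $\eps_k\neq0$. It is a convergent power series, with
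\begin{equation}\label{eq:epsilon}
\eps_0\sim J_0t,\qquad \eps_j\sim J_0t\Big(\frac{t}{J_0a_jb_j}\Big)^{M}\quad(1\le j\le h).
\end{equation}
With all quantities evaluated at $\eps(t)$, the generating functions of the two-wall problem are
\begin{equation}\label{eq:main}
R_n=C\,\frac{\Theta_{n-1}\Theta_{n+1}}{\Theta_n^2},\qquad \Theta_n=\vartheta\big(Z_1X_1^{n+1},\dots,Z_hX_h^{n+1}\big),
\end{equation}
for $1\le n\le M-1$.
\end{theorem}

The proof is postponed until the periods have been analyzed near the nodal curve. We first state the classical facts that we need \cite[Chapters III and VI]{FK}. The matrix $K$ is symmetric, and the bilinear relations give
\begin{equation}\label{eq:recip}
\exp\oint_{\beta_j}\omega_0=X_j^{-1}.
\end{equation}
Let $\Gamma\subset(\CC^*)^h$ be generated by the columns $K_k$ of $K$. Then $\vartheta(K_kw)=-w_k^{-1}\vartheta(w)$. For a divisor $D$ of degree zero, let $\ee(D)\in(\CC^*)^h/\Gamma$ be the vector of the $\exp\int\omega_j$, taken over a chain with boundary $D$. Riemann's theorem provides a point $\tilde Z\in(\CC^*)^h/\Gamma$ with the following properties.
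\begin{enumerate}
\item[(R1)] If $z\mapsto\vartheta(w\,\ee(\infty_+-z))$ is not identically zero on $\Sigma$, its zero divisor is the unique effective divisor $D$ of degree $h$ with $w=\tilde Z\,\ee(D-h\infty_+)$.
\item[(R2)] The function $\vartheta$ vanishes at $\tilde Z\,\ee(D-(h-1)\infty_+)$ for every effective $D$ of degree $h-1$.
\item[(R3)] $(\tilde Z_j^2/K_{jj})_j=\ee((2h-2)\infty_+-\mathcal K)$, where $\mathcal K$ is a canonical divisor.
\end{enumerate}

\begin{proposition}\label{prop:periods}
Put $\mu_k=\eps_k/J_k^2$. Write $\approx$ for equality up to a factor that is holomorphic near $\eps=0$ and equals $1$ there. Then, for $j\neq k$,
\begin{gather*}
C\approx\mu_0,\qquad X_j\approx\frac{\mu_0}{a_jb_j},\qquad Z_j\approx-\frac{J_0}{J_j},\\
K_{jj}\approx\frac{\mu_0\mu_j}{(a_jb_j)^2},\qquad K_{jk}\approx\mu_0\Big(\frac1{a_j}-\frac1{a_k}\Big)\Big(\frac1{b_j}-\frac1{b_k}\Big).
\end{gather*}
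Moreover, $Z$ represents $\tilde Z$.
\end{proposition}

\begin{proof}
Multiply $dx/E_y$ by the monomials of $\mathcal V$. By \eqref{eq:canonical}, the monomial $x^{q-2}y^{p-2}$ gives a differential with simple poles at $\infty_\pm$, and the other $h$ give holomorphic differentials. At $\eps=0$ the latter restrict on $\Sigma_+$ to $dx/\xi$ times polynomials of degrees $0,\dots,h-1$, so their matrix of $\alpha$-periods is invertible. Hence $\omega_0,\dots,\omega_h$ are combinations of these $d$ differentials with coefficients holomorphic at $\eps=0$.

At $\eps=0$ the residues on the two branches of a crossing are opposite. The normalizations then force
\begin{equation}\label{eq:limits}
\begin{aligned}
\omega_0&=d\log x, & \omega_j&=d\log(1-a_j/x) &&\text{on }\Sigma_+,\\
\omega_0&=-d\log y, & \omega_j&=-d\log(1-b_j/y) &&\text{on }\Sigma_- .
\end{aligned}
\end{equation}

In the $k$th neck each of $\omega_0,\dots,\omega_h$ is $d\xi_k/\xi_k$ times a holomorphic function of $(\xi_k,\eta_k,\eps)$. Using $\xi_k\eta_k=\eps_k$, we may write it as
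\[
\big(\kappa+\varphi_+(\xi_k,\eps)+\varphi_-(\eta_k,\eps)\big)\frac{d\xi_k}{\xi_k},\qquad \varphi_\pm(0,\eps)=0,
\]
with $\varphi_\pm$ holomorphic. Here $2\pi i\kappa$ is the period around the neck, so $\kappa$ is a constant equal to $0$ or $\pm1$. For $k\ge1$ this is the normalization, and for $k=0$ it follows from the residue theorem.

The integral along $\gamma_k$ is therefore $-\kappa\log\eps_k$ plus a holomorphic function of $\eps$. (For $\omega_0$ the endpoints are regularized as in \eqref{eq:periods}.) The value of that function at $0$ is found by integrating \eqref{eq:limits} on the two spheres up to points with $(x-a_k)(y-b_k)=\mu_k$, because $\xi\sim J_k(x-a_k)$ on $\Sigma_+$ and $\eta\sim J_k(y-b_k)$ on $\Sigma_-$. This gives $C\approx\mu_0$ and
\[
\exp\int_{\gamma_k}\omega_j\approx
\begin{cases}
\mu_0/(a_jb_j), & k=0,\\
a_jb_j/\mu_j, & k=j,\\
(1-a_j/a_k)^{-1}(1-b_j/b_k)^{-1}, & \text{otherwise.}
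\end{cases}
\]
The formulas for $X_j$ and $K_{jk}$ follow.

It remains to find $\tilde Z$. Put $\bar m=\sum_j m_j$. For $w$ in a compact set, the term of index $m$ in \eqref{eq:theta} is bounded by
\begin{equation}\label{eq:bound}
c_0^{\|m\|^2}\,|\eps_0|^{\bar m(\bar m-1)/2}\prod_j|\eps_j|^{m_j(m_j-1)/2}
\end{equation}
for some constant $c_0$. So $\vartheta(w)\to1-\sum_jw_j$ locally uniformly as $\eps\to0$.

Choose a polynomial $\ell$ of degree $h$, with $\ell(0)=1$ and with simple roots different from the $a_k$. Take $w_j=-J_0\ell(a_j)/J_j$. On $\Sigma_+$, away from the crossings, the function in (R1) tends to
\[
1-\sum_{j=1}^h\frac{w_jx}{x-a_j}=\frac{J_0\,x\,\ell(x)}{x-G(F(x))},
\]
the equality being a partial fraction expansion. By Hurwitz's theorem, its $h$ zeros tend to the roots of $\ell$. By \eqref{eq:limits}, their divisor $D$ satisfies $\ee_j(D-h\infty_+)\to\ell(a_j)$. So (R1) gives a representative of $\tilde Z$ with $\tilde Z_j\to-J_0/J_j$.

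By (R3) and \eqref{eq:canonical}, the vector with entries $\tilde Z_j^2X_j^{1-h}\prod_{k\ne j}K_{jk}$ lies in $\Gamma$. By the formulas already proved, it has a limit in $(\CC^*)^h$. On the other hand
\[
\log|K_{jk}|=\log|\eps_0|+\delta_{jk}\log|\eps_j|+O(1),
\]
so the nontrivial elements of $\Gamma$ leave every compact set as $\eps\to0$. The vector is therefore $(1,\dots,1)$ for small $\eps$. Thus $\tilde Z$ satisfies \eqref{eq:Z}, and $Z_j$ is a holomorphic square root of a nonvanishing holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Z}, the last $h$ equations in \eqref{eq:select} say that $K_{jj}=Z_j^2X_j^{M+2}$. By the proposition, this can be rewritten as
\begin{equation}\label{eq:fixed}
\eps_j=\eps_0\,U_j(\eps)\,X_j(\eps)^M,\qquad U_j:=\frac{\eps_jZ_j^2X_j^2}{\eps_0K_{jj}}\approx1 .
\end{equation}
By \eqref{eq:tau}, the map $\eps\mapsto(\tau,(\eps_j-\eps_0U_jX_j^M)_j)$ has invertible differential at $0$. The inverse function theorem gives existence, uniqueness and \eqref{eq:epsilon}.

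Now let $\Sigma$ be the curve of Theorem \ref{thm:pell}. Comparing residues and using \eqref{eq:winding}, we get
\[
d\log u=N\omega_0+\omega_1+\dots+\omega_h .
\]
The $\beta$-periods of the left side lie in $2\pi i\ZZ$. Together with \eqref{eq:recip}, this gives \eqref{eq:select}. So $\Sigma$ is the curve with coordinates $\eps(t)$.

Next we check that $\Theta_n\ne0$ for $0\le n\le M$. By \eqref{eq:epsilon}, the term of index $m$ in $\Theta_n$ has order
\begin{equation}\label{eq:order}
\frac{\bar m(\bar m-1)}2+(n+1)\bar m+(M+1)\sum_j\frac{m_j(m_j-1)}2
\end{equation}
in $t$. This is positive when $m\ne0$ and $\bar m\ge0$. It is also positive when $\bar m<0$, since the last sum is at least $-\bar m$. It grows quadratically in $m$, so the series converges normally for small $t$, and $\Theta_n=1+O(t)$.

For $0\le n\le M-1$, let $D_n$ be the divisor of zeros of $\psi_n$ on the affine curve. By \eqref{eq:plus} and \eqref{eq:minus},
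\[
(\psi_n)=D_n+(n+1)\infty_--(n+h+1)\infty_+ .
\]
Thus $D_n$ has degree $h$, and $\ee(D_n-h\infty_+)=X^{n+1}$ by Abel's theorem. The function
\[
T_n(z)=\vartheta\big(ZX^{n+1}\,\ee(\infty_+-z)\big)
\]
takes the value $\Theta_n\ne0$ at $\infty_+$. By (R1) its zero divisor is $D_n$.

Let $1\le n\le M-1$. Continuation along $\alpha_k$ changes neither $T_n/T_{n-1}$ nor $\Phi$. Continuation along $\beta_k$ multiplies the first by $X_k$ and the second by $X_k^{-1}$. Hence $\Phi T_n/T_{n-1}$ is meromorphic on $\Sigma$, with the same divisor as $\psi_n/\psi_{n-1}$. Comparing the two at $\infty_+$ by \eqref{eq:plus} gives
\[
\frac{\psi_n}{\psi_{n-1}}=\frac{\Theta_{n-1}}{\Theta_n}\,\Phi\,\frac{T_n}{T_{n-1}} .
\]
Multiply by $y$ and let $z\to\infty_-$ along $\gamma_0$. The left side tends to $R_n$ by \eqref{eq:minus}. On the right, $y\Phi\to C$, $T_n\to\Theta_{n+1}$ and $T_{n-1}\to\Theta_n$. This is \eqref{eq:main}.
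\end{proof}

\subsection{Degeneration to the One-Wall Orbit}
Removing the second wall closes all the necks but one.

\begin{corollary}\label{cor:onewall}
For $M=\infty$, formula \eqref{eq:main} holds for all $n\geq1$ with $\eps_1=\dots=\eps_h=0$, with $\eps_0$ determined by $\tau=t$, and with
\begin{equation}\label{eq:soliton}
\Theta_n=\sum_{I\subset\{1,\dots,h\}}\ \prod_{j\in I}\big(-Z_jX_j^{n+1}\big)\prod_{\substack{j,k\in I\\ j<k}}K_{jk}.
\end{equation}
For the $c=1$ and $c=0$ systems this reduces to \eqref{eq:product}.
\end{corollary}

\begin{proof}
Fix $n$ and let $M\to\infty$, coefficient by coefficient in $t$. The coefficients of $R_n$ stabilize, since the number of vertices bounds the radius. By \eqref{eq:epsilon}, $\eps_j\to0$ for $j\ge1$. By \eqref{eq:order}, only the terms with all $m_j\in\{0,1\}$ survive.

For $c=1$ consider the map $(x,y)\mapsto(-x,-y)$. For $c=0$ consider $(x,y)\mapsto(\zeta x,\zeta^2y)$, with $\zeta$ a primitive cube root of unity. In each case the map preserves $\xi\eta$ and $\tau$, and cyclically permutes the crossings other than the origin. It therefore preserves the limiting curve, and all the $X_j$ equal one series $\chi$.

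So $\Theta_n$ is a polynomial in $\chi^{n+1}$ of degree at most $h$, with constant term $1$. Applying (R2) to divisors supported at $\infty_\pm$ gives $\Theta_{-1}=\dots=\Theta_{-h}=0$, and by \eqref{eq:bound} these identities persist at $\eps_1=\dots=\eps_h=0$. Hence $\Theta_n=\prod_{i=1}^h(1-\chi^{n+i})$, and
\[
R_{n+1}=C\,\frac{(1-\chi^{n+1})(1-\chi^{n+h+2})}{(1-\chi^{n+2})(1-\chi^{n+h+1})},\qquad h=3-c .
\]
Letting $n\to\infty$ identifies $C/t$ with $x_*$ and $\chi$ with the stable multiplier.
\end{proof}

Formula \eqref{eq:soliton} is a soliton expression for the series computed in \cite{BEGO}. The two main theorems of \cite{BE} now follow from a single argument: in each case a symmetry makes the $h$ soliton parameters coincide.

\section{Algebraic Degree}\label{sec:degree}

\subsection{The General System}
The entries of $P$ and $Q$ are algebraic over $\CC(t)$, being a nondegenerate solution of a polynomial system. Let $\delta_M$ be the degree of the field that they generate. B\'ezout's theorem, applied directly to \eqref{eq:system}, gives only an exponential bound in $M$.

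\begin{theorem}\label{thm:degree}
Under \textup{(T)} one has $\delta_M=O(M^{2h})$, with a constant depending only on $p$ and $q$. If $F(x)=x$ and $g_2,\dots,g_p$ are indeterminates adjoined to the ground field, then $\delta_M$ lies between two positive multiples of $M^{2h}=M^{2p-4}$.
\end{theorem}

The lower bound uses a theorem of Bogatyr\"ev and Gendron \cite[Theorems 1.2 and 3.1]{BoGe}, which we state first. Consider the monic squarefree polynomials $\Delta$ of degree $2h+2$ for which $\infty_+-\infty_-$ has order exactly $N$ on $w^2=\Delta(y)$. When nonempty, this set is a complex manifold of pure dimension $h+2$. A suitably normalized function with divisor $N(\infty_--\infty_+)$ takes the values $\pm1$ at the branch points, and so defines an unordered partition of $2h+2$ into two parts. Two such polynomials lie in the same connected component exactly when their partitions agree.

\begin{proof}
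We first show that the coefficients of $\Lambda$ in \eqref{eq:Lambda} generate the whole field. The expansion of $x$ in powers of $1/y$ at $\infty_-$ has coefficients polynomial in those of $\Lambda$. In \eqref{eq:psirec}, the functions $y^{p-2},\dots,y,1,\psi_0,\dots,\psi_n$ have distinct orders at $\infty_-$, all smaller than the order of $\psi_{n+1}$. So the $Q_{nj}$ and the coefficients of $tA_n$ are found from these expansions by triangular elimination. By induction they all lie in the field generated by $\Lambda$. So do the $R_n$, by \eqref{eq:minus}, and hence all entries of $P$.

\emph{Upper bound.} Let $\mathcal U$ be the span of the monomials $x^iy^j$ with $j\le p-1$ and $i+(q-1)j\le N$. It contains $u$ and has dimension $O(M)$. Vanishing to order $N$ at $\infty_-$ imposes $O(M)$ linear conditions on an element of $\mathcal U$, whose coefficients are polynomials of degree $O(M)$ in $\Lambda$. The existence of a nonzero solution is therefore expressed by minors of degree $O(M^2)$. Let $\mathcal T\subset\mathcal V$ be their zero set.

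For small $t\neq0$, the point \eqref{eq:Lambda} is isolated in $\mathcal T\cap\{\tau=t\}$. Indeed, on a nearby curve of this set a nonzero solution $u'\in\mathcal U$ is a nonzero function, since $E$ is irreducible of degree $p$ in $y$. Its pole at $\infty_+$ has order at most $N$, so its divisor is $N(\infty_--\infty_+)$. Let $\varpi$ be the differential with simple poles of residues $\mp1$ at $\infty_\pm$ and purely imaginary periods. It varies real analytically with the curve, and $d\log u'=N\varpi$. By continuity and integrality, $u'$ satisfies \eqref{eq:winding}. The nearby curve then satisfies \eqref{eq:select}, and coincides with the given one by Theorem \ref{thm:main}.

So the algebraic curve traced by \eqref{eq:Lambda} is a component of $\mathcal T$. For generic $t$, its $\delta_M$ points in the $h$-dimensional affine space $\{\tau=t\}$ are isolated zeros of polynomials of degree $O(M^2)$. B\'ezout's inequality gives $\delta_M=O(M^{2h})$. The same argument applies when the weights vary along with $t$.

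\emph{Lower bound.} Let $F(x)=x$, and put $w=\xi-\eta$ and $V=y-G(y)$. The curve becomes
\[
w^2=\Delta(y):=V(y)^2-4\Lambda(y),\qquad \deg V=h+1,\quad\deg\Lambda\le h .
\]
Rescaling $\Delta$ does not change the curve, so we may take $V$ monic. Every monic $\Delta$ of degree $2h+2$ has a unique expression of this form, if we drop the condition $V(0)=0$.

Let $\mathcal A$ be the component of the manifold of \cite{BoGe} that contains the curves of Theorem \ref{thm:pell}. Torsion is an algebraic condition, so $\mathcal A$ is an irreducible variety. Let $\Pi:\mathcal A\to\CC^{h+2}$ send $\Delta$ to $(V,\tau)$. Our curves sweep out a subvariety of degree $\delta_M$ over the hyperplane $V(0)=0$. Its translates under $y\mapsto y+\mathrm{const}$ form a set of dimension $h+2$, which is therefore dense in $\mathcal A$. Since $V$ has $d$ roots, $\deg\Pi\le d\,\delta_M$. The map $\Pi$ is open at each isolated point of a fiber, so $\deg\Pi$ is at least the number of isolated points in any one fiber. We now estimate this number.

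Fix weights satisfying (T), a small $t\ne0$, and the curve of Theorem \ref{thm:main} for $M=2$. On nearby curves with the same $(V,\tau)$, write the $\alpha$- and $\beta$-periods of $\varpi$ as $2\pi i\,\theta_j$ and $2\pi i\,\theta'_j$. Then $\varpi=\omega_0+\sum_k\theta_k\omega_k$, so with suitable logarithms
\[
2\pi i\,\theta_j'=-\log X_j+\sum_k\theta_k\log K_{jk}.
\]
At the chosen curve every $\theta_k$ equals $1/(d+2)$. A tangent vector annihilating all $d\theta_j$ and $d\theta'_j$ therefore solves the linearization of \eqref{eq:select}, or equivalently of \eqref{eq:fixed} with $\tau$ fixed. So it is zero. Hence $(\theta,\theta')$ maps a neighborhood of the chosen curve diffeomorphically onto a ball $\mathcal O\subset\mathbb R^{2h}$.

Now let $M$ be arbitrary. Each primitive integer vector $N(\theta,\theta')$ in $N\mathcal O$ gives a curve on which $\infty_+-\infty_-$ has order exactly $N$. Its branch points form $d$ pairs, one in each neck. Since $\varpi$ is odd under $w\mapsto-w$, the values of $\exp\int N\varpi$ at the $k$th pair have ratio $(-1)^{N\theta_k}$, where $\theta_0=1-\sum_{j\geq1}\theta_j$.

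If $N\theta_1,\dots,N\theta_h$ are all odd, the partition is therefore the same as for the curves of Theorem \ref{thm:pell}, on which these integers equal $1$. Such a curve lies in $\mathcal A$ and is isolated in its fiber. As $2h\ge2$, the primitive vectors with these parities have positive density in $\ZZ^{2h}$. So for large $N$ their number in $N\mathcal O$ is at least a positive multiple of $N^{2h}$.
\end{proof}

\subsection{The Systems $c=1$ and $c=0$}
For the two mappings \eqref{eq:BE} the invariant curves are elliptic, and the degree can be found exactly. Recall that the modular curve $X_1(N)$ compactifies the irreducible curve $Y_1(N)$ that classifies elliptic curves with a point of order $N$.

\begin{theorem}\label{thm:modular}
Let $c\in\{0,1\}$, $L\ge0$ and $N=L+6-c$. Let $x_0,\dots,x_L$ be the power series solution of \eqref{eq:BE} and \eqref{eq:walls}. Then $\CC(g,x_0,\dots,x_L)=\CC(g,x_0)$ is the function field of $X_1(N)$, and the degree of $x_0$ over $\CC(g)$ is
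\begin{equation}\label{eq:exactdegree}
\frac{(1+c)\,N^2}{24}\prod_{\ell\mid N}\Big(1-\frac1{\ell^2}\Big),
\end{equation}
the product being over primes. In particular, $(g,x_0)$ has a rational parametrization exactly when $N\le10$ or $N=12$.
\end{theorem}

For $c=0$ and $L=0,\dots,7$, formula \eqref{eq:exactdegree} gives $1,2,2,3,3,5,4,7$. This corrects the value $\lfloor(L+3)/2\rfloor$ mentioned in passing in \cite[Section 2]{BDG03a}, which first fails at $L=5$.

The proof uses the Tate normal form, which was applied to the Lyness mapping in \cite{GMX}. Related counts appear in \cite{Dui} for periodic fibers of QRT mappings, and in \cite{vHS} for degrees of modular units.

\begin{proof}
The recurrence expresses each $x_n$ rationally in $g$ and $x_0$. Over $\mathbb K=\CC(g,x_0)$ consider the cubic in Tate normal form
\[
Y^2+(1-s)XY-rY=X^3-rX^2,\qquad \mathfrak p=(0,0),
\]
where
\begin{align*}
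r&=\frac{-g}{(1-gx_0)^2}, & s&=\frac{-gx_0}{1-gx_0} &&\text{if }c=1,\\
r&=g^2x_0-g, & s&=-g &&\text{if }c=0.
\end{align*}
Then $g=-r/(1-s)^2$ and $g=-s$ respectively, and in both cases $\mathbb K=\CC(r,s)$. Since $rs\ne0$, the point $\mathfrak p$ is smooth, and its order $n_0$ is at least $5$, possibly infinite.

For $1\leq k<n_0$ put $y_k=-X(k\mathfrak p)$. Then $y_2=-r$ and $y_3=-s$, and $y_k=0$ exactly when $k=1$ or $k=n_0-1$. For $2\le k\le n_0-2$ the addition law gives
\begin{equation}\label{eq:addition}
y_k^2(y_{k-1}+y_{k+1})=-r(1-s)y_k-r^2,\qquad y_{k-1}y_k^2y_{k+1}=r^2(y_k+r).
\end{equation}
For $-1\le n\le n_0-5+c$ define
\[
\tilde x_n=\frac{1-s}{r^2}\,y_{n+2}y_{n+3}\ \ (c=1),\qquad \tilde x_n=-\frac{y_{n+2}y_{n+3}y_{n+4}}{r^2s}\ \ (c=0).
\]

If $c=1$, put $z_k=y_ky_{k+1}$. The first identity in \eqref{eq:addition} at $k$ and the second at $k+1$ give
\[
z_k(z_{k-1}+z_k+z_{k+1})=r^3-r(1-s)z_k,
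\]
which is \eqref{eq:BE} for $\tilde x$. If $c=0$, then \eqref{eq:addition} gives $g\tilde x_n=1+r/y_{n+3}$ and
\[
g(\tilde x_{n-1}+\tilde x_{n+1})=1+\frac{s\,y_{n+3}}{y_{n+3}+r}=1-\frac1{\tilde x_n},
\]
which is again \eqref{eq:BE}. In both cases $\tilde x_{-1}=0$ and $\tilde x_0=x_0$, so $\tilde x_n$ and $x_n$ agree up to their next zero. For $\tilde x$ this is at $n=n_0-5+c$, and for $x$ it is at $n=L+1$. Hence $n_0=N$.

If the cubic were singular, it would be nodal and $\mathfrak p$ would correspond to a root of unity. The pair would then be isomorphic over $\overline{\mathbb K}$ to one defined over $\CC$. Uniqueness of the Tate normal form would give $r,s\in\CC$, which is false. So $(r,s)$ is a nonconstant point of $Y_1(N)$ in its Tate model, and $\mathbb K$ is the function field of $X_1(N)$. This curve has genus zero exactly when $N\le10$ or $N=12$.

The degree of $x_0$ is the number of zeros of $g$ on $X_1(N)$. All of them are cusps, since $r$ and $s$ are finite and nonzero on $Y_1(N)$. Let $\mathfrak p$ have Weierstrass parameter $z$. The normal form gives $\wp(z)-\wp(2z)=\wp'(z)=-r$, $\wp''(z)=-r(1-s)$ and $\wp'(2z)=rs$. So $g$ has the scale invariant expressions
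\[
g=\big(\wp(z)-\wp(2z)\big)\frac{\wp'(z)^2}{\wp''(z)^2}\ \ (c=1),\qquad g=\frac{\wp'(2z)}{\wp'(z)}\ \ (c=0).
\]

Near a cusp the elliptic curve is $\CC^*/\lambda^{\ZZ}$ with $\lambda$ small. With $w=e^z$, the function $\wp(z)$ equals $\sum_{k\in\ZZ}\lambda^kw/(1-\lambda^kw)^2$ up to a term independent of $z$. The sheets of $X_1(N)$ over the punctured $\lambda$-disc correspond to the points $w=\zeta\lambda^\theta$ of order $N$, taken up to inversion. Here $\zeta^N=1$ and $\theta\in\frac1N\ZZ/\ZZ$. The degree is the sum, over these sheets, of the positive part of the order of $g$ in $\lambda$.

Let $\|\theta\|$ be the distance from $\theta$ to $\ZZ$. Since $N\ge5$, no leading terms cancel in $\wp'(z)$, $\wp'(2z)$ or $\wp(z)-\wp(2z)$. Their orders are $\|\theta\|$, $\|2\theta\|$ and $\min(\|\theta\|,\|2\theta\|)$ respectively. The order of $\wp''(z)$ is at least $\|\theta\|$, with equality when $2\theta\notin\ZZ$. So the positive part of the order of $g$ is the even function $f$ of period $1$ given on $[0,\frac12]$ by
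\[
f(\theta)=\min(\theta,1-2\theta)\ \ (c=1),\qquad f(\theta)=\max\big(0,\min(\theta,1-3\theta)\big)\ \ (c=0).
\]
Its mean is $\bar f=(1+c)/12$. By M\"obius inversion, the degree is
\[
\sum_{n\mid N}\mu(N/n)\,\mathcal S(n),\qquad \mathcal S(n)=\frac n2\sum_{i=0}^{n-1}f(i/n).
\]

Being continuous and piecewise linear, $f$ equals $\bar f+\sum_\rho c_\rho B_2(\{\theta-\rho\})$ for some constants $c_\rho$. Here $\rho$ runs over the corners of $f$, and $B_2$ is the second Bernoulli polynomial. The multiplication formula for $B_2$ gives
\[
\mathcal S(n)=\tfrac12\bar f\,n^2+\tfrac12\sum_\rho c_\rho B_2(\{n\rho\}).
\]
Each $\rho$ has a denominator $e\le4$, so $B_2(\{n\rho\})$ depends only on $\gcd(n,e)$. The M\"obius transform of such a function vanishes at $N$ unless $N$ divides $e$. Only the first term contributes, and it gives \eqref{eq:exactdegree}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

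\subsection{Other Weights}
The derivation of \eqref{eq:pell} used only \eqref{eq:system} and $t\neq0$, so the Pell identity holds for all weights and for every solution of the finite system. Condition (T) was needed to describe the curve near $t=0$. When it fails, the curves $\xi=0$ and $\eta=0$ are tangent, and we have not worked out what replaces Proposition \ref{prop:periods}. Unbounded face degrees, for which the genus would be infinite, are also not covered here.

\subsection{Degrees and Continuum Limits}
Theorem \ref{thm:degree} gives the order of growth of $\delta_M$ for ordinary maps. An exact formula like \eqref{eq:exactdegree} in higher genus remains to be found, as does a matching lower bound for hypermaps with $p,q\ge3$.

Finally, our analysis takes place near $t=0$, which suffices to determine the generating functions as power series. For \eqref{eq:BE}, the continuum limit at the critical point is a Weierstrass function \cite{BDG03a}. It would be interesting to continue \eqref{eq:select} to multicritical weights, where one may expect curves of higher genus to survive in the limit.

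\end{document}
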